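# Exact avalanche thresholds in co-evolutionary games on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the network version of the iterated Prisoner's dilemma introduced by Ebel and Bornholdt and analyze the avalanches that follow a perturbation of its Tit-For-Tat equilibrium. On locally treelike regular networks of degree $k\ge13$, we determine exactly the temptations for which an avalanche can leave the neighborhood of the perturbed player. For very large $k$, we prove that this is a transition from exponentially bounded to infinite avalanches, with no critical regime in between. The transition can be re-entrant and need not coincide with the loss of degeneracy of the cooperative macrostate. On random networks of large mean degree $\langle k\rangle$, the spreading threshold is $6-[3+o(1)]/\langle k\rangle$. Finally, for every mean degree and a wide range of temptations, a large random network with random initial strategies fails, with probability tending to one, ever to reach a Nash equilibrium.

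## I. Introduction

An equilibrium of many interacting agents is of practical interest only if the agents can reach it and if it withstands small disturbances. Both properties depend on who interacts with whom. The Prisoner's dilemma on lattices and networks has become the standard setting for these questions [1–3].

Ebel and Bornholdt [4] studied players with a memory of one move who keep a random change of strategy whenever it raises their payoff. In simulations, the system settled into Nash equilibria, and perturbations released avalanches of mutations. As the temptation to defect was increased, the avalanches changed from subcritical to scale-free and then to supercritical. The authors attributed the first change to the disappearance of a degeneracy of the cooperative macrostate. For regular lattices of degree $k$, they located it at the temptation

$$
a_{21}^c(k)=4\,\frac{2k+1}{k+3}.\tag{1}
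$$

The size distributions were reproduced by a branching process with an adjustable parameter.

Avalanches have also been studied numerically on evolving networks [5] and in games with two strategies [6,7]. Rigorous results concern other dynamics. Convergence times are known for the win-stay, lose-shift rule on several families of graphs [8,9]. For coordination games with two strategies, contagion thresholds have been obtained on general and on random networks [10–12]. That theory uses the monotonicity of best replies, which the game of Ref. [4] lacks. To our knowledge, no avalanche transition has been proved for this game.

Here we derive the transition from the rules of the game, keeping all eight strategies and fitting no parameter. Three earlier ideas enter. Suspicious Tit-For-Tat can make a forgiving strategy more profitable than Tit-For-Tat itself [13]. Defection, reciprocity, and unconditional cooperation can displace each other cyclically [14]. Small subgames of matching-pennies type can destroy the pure equilibria of random graphical games [15].

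Section II defines the model, and Section III states the results. In Section IV we analyze best replies, which yields the confined regime and the failure of relaxation. Section V proves spreading by finding Galton-Watson processes inside the avalanche. Section VI concludes.

## II. The iterated game on a network

### A. Strategies and payoffs

The payoff matrix of one move is

$$
\begin{pmatrix}3&0\\T&1\end{pmatrix},\qquad 3<T<6,
$$

with cooperation listed first. The temptation $T$ is called $a_{21}$ in Ref. [4]. We write $\varepsilon=6-T$.

A strategy consists of an opening move, cooperative (g, generous) or defective (s, suspicious), and a rule for all later moves. The four rules are to cooperate (C), to defect (D), to copy the opponent's last move (T, Tit-For-Tat), and to do the opposite of that move (A, anti-Tit-For-Tat). This gives eight strategies.

An encounter lasts $n$ moves. Throughout, **$n\ge8$ is a multiple of four**, so that all periodic patterns of play are completed. Table I lists the total payoffs $U(s,x)$. Each player uses one strategy against all its neighbors, and its payoff is the sum over them. Averaging over moves and neighbors, as in Ref. [4], changes no decision.

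**Table I.** Payoff $U(s,x)$ of the row strategy $s$ against the column strategy $x$, with $Q=n(T+4)/4$.

| | gT | gC | sC | sT | sD | gD | sA | gA |
|---|---|---|---|---|---|---|---|---|
| **gT** | $3n$ | $3n$ | $3n-\varepsilon$ | $nT/2$ | $n-1$ | $n+1$ | $Q$ | $Q$ |
| **gC** | $3n$ | $3n$ | $3n-3$ | $3n-3$ | $0$ | $3$ | $0$ | $3$ |
| **sC** | $3n-\varepsilon$ | $3n+3-\varepsilon$ | $3n-2$ | $3n-5$ | $1$ | $T$ | $4$ | $T+3$ |
| **sT** | $nT/2$ | $3n+3-\varepsilon$ | $3n+1-\varepsilon$ | $n$ | $n$ | $n+T-2$ | $Q$ | $Q$ |
| **sD** | $n+T-1$ | $nT$ | $(n-1)T+1$ | $n$ | $n$ | $n+T-1$ | $(n-1)T+1$ | $nT$ |
| **gD** | $n+T+1$ | $(n-1)T+3$ | $(n-1)T$ | $n+T-2$ | $n-1$ | $n+2$ | $(n-2)T+1$ | $(n-2)T+4$ |
| **sA** | $Q$ | $nT$ | $(n-2)T+4$ | $Q$ | $1$ | $T+1$ | $2n$ | $nT$ |
| **gA** | $Q$ | $(n-1)T+3$ | $(n-2)T+3$ | $Q$ | $0$ | $4$ | $0$ | $2n$ |

The first column shows that the profile $s_{\rm TFT}$, in which everyone plays gT, is a Nash equilibrium on every network.

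### B. Mutations

We use a graphical construction in continuous time [16]. Each pair $(y,s)$ of a player and a strategy carries an independent Poisson clock of rate one. When this clock rings, $y$ adopts $s$ if and only if its payoff strictly increases. On a finite network, the next accepted mutation is uniformly distributed among all profitable ones, exactly as in Ref. [4].

At time zero we perturb $s_{\rm TFT}$ by giving a player $o$ one of the seven other strategies at random. The *size* $M$ of the avalanche is the number of accepted mutations. Its *range* $R$ is the largest distance from $o$ at which a mutation is accepted. A gT player surrounded by gT players never moves, so $M\ge R$.

A random network has $N$ nodes and $\langle k\rangle N/2$ uniformly placed links, and $o$ is a uniformly chosen node. We use two standard facts about the limit $N\to\infty$ at fixed $\langle k\rangle$ [17,18].

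1. The ball of any fixed radius around $o$ converges in distribution to that of a Galton-Watson tree with Poisson offspring of mean $\langle k\rangle$.
2. For any fixed finite tree, the number of components isomorphic to it, divided by $N$, converges in probability to a positive constant.

By the first fact, $p_r=\lim_{N\to\infty}P(R\ge r)$ exists and can be computed on the Poisson tree.

The dynamics is well defined on both the regular and the Poisson tree. The mean number of paths of length $r$ from $o$ along which clocks ring in succession before time $t$ is at most $(8\kappa t)^r/r!$, where $\kappa=k$ or $\langle k\rangle$. Hence only finitely many players move in finite time.

## III. Regimes of the avalanche dynamics

We begin with regular networks. Define

$$
\varepsilon_*=\frac{10n-16}{2(n-2)(k-1)+n},\qquad T_*=6-\varepsilon_*,\tag{2}
$$

and the set of temptations

$$
I=\Big(T_*,\;6-\frac6n\Big)\cup\Big(6-\frac3k,\;6\Big).\tag{3}
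$$

The first interval is empty if $T_*\ge6-6/n$.

**Theorem 1.** *Let $k\ge13$.*

*(a) If $T\notin I$, then on every $k$-regular network without cycles shorter than five, $R\le1$ and $P(M>m)$ decays exponentially in $m$. The constants depend only on $k$.*

*(b) If $T\in I$, then on the $k$-regular tree $P(R\ge r)>0$ for every $r$.*

*(c) If $T\in I$ and $k\ge2\times10^6$, then on that tree $P(R=\infty)>0$. For $T>6-3/k$, the condition $k\ge10^4$ suffices.*

Under the conditions of (c), the tail of $M$ therefore does not tend to zero. Together with (a), this excludes a critical regime at large degree, a conclusion that Ref. [4] reached by a mean-field argument.

We show in Sec. IV B that the cooperative macrostate loses its degeneracy at $T=6-3/k$. Equation (3) then leads to three cases.

* For $n\le k$, there is one transition, and it coincides with the loss of degeneracy.
* For $n>2k$, there is one transition, at $T_*$, strictly inside the degenerate region. As $n\to\infty$, $T_*$ tends to $6-10/(2k-1)$.
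* If $n\le2k$ and $n\varepsilon_*>6$ (roughly $6k/5<n\le2k$), the transition is re-entrant. As $T$ increases, avalanches are confined, then spread, are confined again, and spread again.

On random networks, the threshold can be found asymptotically.

**Theorem 2.** *Fix $n$ and $0<\eta\le1$. For all sufficiently large $c=\langle k\rangle$:*

*(a) if $T\le6-(3+\eta)/c$, then $p_r\le4c\,2^{-r}$ for all $r$;*

*(b) if $T\ge6-(3-\eta)/c$, then $\inf_r p_r>0$.*

A finite range does not imply a finite size, however. The next result holds for every mean degree, including the value $\langle k\rangle=2$ used in Ref. [4].

**Theorem 3.** *Let $3<T<6-6/n$ and $\langle k\rangle>0$. On random networks,*

$$
\liminf_{N\to\infty}P(M=\infty)>0 .
$$

*If the initial strategies are instead drawn independently and uniformly, the probability that the network ever reaches a Nash equilibrium tends to zero as $N\to\infty$.*

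This range of temptations always includes $3<T<5.25$. Within it, neither an exponential nor a power-law decay of $P(M>m)$ can persist to arbitrarily large $m$ in the thermodynamic limit. The subgraphs responsible are extremely rare, so there is no conflict with simulations of a few hundred players.

## IV. Best replies and the stability of equilibria

### A. Players at the boundary of an avalanche

A *boundary player* has degree $k\ge13$ and at least $k-1$ neighbors playing gT. We call the remaining neighbor its parent and denote the parent's strategy by $x$. Let $L(s)=3n-U(s,\mathrm{gT})$ be the loss of strategy $s$ against gT. By Table I,

$$
L(\mathrm{gT})=L(\mathrm{gC})=0,\qquad L(\mathrm{sC})=\varepsilon,\qquad L(\mathrm{sT})=n\varepsilon/2 .
$$

For sA and gA, the loss is $n(2+\varepsilon)/4$. For gD and sD it is $2n-7+\varepsilon$ and $2n-5+\varepsilon$, and both exceed $n(2+\varepsilon)/4$ because $n\ge8$ and $\varepsilon<3$.

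Up to a constant, the payoff of a boundary player is

$$
V(s|x)=U(s,x)-(k-1)L(s).\tag{4}
$$

We write $\Delta=(k-1)\varepsilon$ and $\mathcal C=\{\mathrm{gT},\mathrm{gC},\mathrm{sC}\}$. Three rules follow.

**Rule 1.** *A boundary player in $\mathcal C$ never adopts sD, gD, sA, or gA.*

Since $U\le nT$ and $k\ge13$, these four strategies have

$$
V\le n\Big(T-\frac{k-1}{2}\Big)-\frac{n\Delta}{4}<-\Delta .
$$

The strategies in $\mathcal C$ have $V\ge-\Delta$.

**Rule 2.** *A boundary player using gT accepts exactly the following mutations.*

* *For $x=\mathrm{gT}$: none.*
* *For $x=\mathrm{gC}$: sC if $k\varepsilon<3$, and sT if $n\Delta<2(3-\varepsilon)$.*
* *For $x=\mathrm{sC}$: sT if $n\Delta<2$.*
* *For $x=\mathrm{sT}$: gC if $n\varepsilon>6$, and sC if $n\varepsilon>10+2\Delta$.*

*Moreover, if $k\varepsilon\ge3$, the player can move only when $x=\mathrm{sT}$ and $n\varepsilon>6$.*

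The list follows from Rule 1 and Eq. (4), using the first four rows of Table I. For the last claim, $k\varepsilon\ge3$ gives $n\Delta\ge8\cdot\frac{36}{13}>6$, which excludes the moves for $x=\mathrm{gC}$ and $x=\mathrm{sC}$. Against each of the four parents not in the list, gC and sC earn less than gT. Strategy sT gains less than $3$ against such a parent and loses $n\Delta/2>3$ against the other neighbors.

**Rule 3.** *A boundary player can move from sC to sT, for some $x$, if and only if $\varepsilon<\varepsilon_*$. In that case $x=\mathrm{sA}$ permits the move. If $\varepsilon\ge\varepsilon_*$, it cannot move from gC to sT either.*

In the column order of Table I, the differences $U(\mathrm{sT},x)-U(\mathrm{sC},x)$ are

$$
\varepsilon-\tfrac{n\varepsilon}{2},\quad 0,\quad 3-\varepsilon,\quad 5-2n,\quad n-1,\quad n-2,\quad Q-4,\quad Q-T-3 .
$$

The largest is $Q-4$, at $x=\mathrm{sA}$. The move is thus possible exactly when $(n-2)\Delta/2<Q-4$, which is equivalent to $\varepsilon<\varepsilon_*$.

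We also have

$$
\frac4{k-1}\le\varepsilon_*<\frac6k ,\tag{5}
$$

since these inequalities reduce to $k\ge3$ and $(n-4)(k-3)>0$. The largest value of $U(\mathrm{sT},x)-U(\mathrm{gC},x)$ is $Q$. If $\varepsilon\ge\varepsilon_*$, then $\Delta\ge4$ by Eq. (5), and so $n\Delta/2\ge Q-4+\Delta\ge Q$. This excludes the move from gC.

### B. Degeneracy of the cooperative macrostate

On a $k$-regular network, all moves are cooperative exactly when everyone plays gT or gC.

Suppose $k\varepsilon<3$. In such a profile, a player with $j\ge1$ neighbors using gC gains $3j-k\varepsilon>0$ by adopting sC. Hence $s_{\rm TFT}$ is the only cooperative equilibrium.

Suppose $k\varepsilon\ge3$ and $k\ge13$. By Rule 2, a single gC player among gT players forms another cooperative equilibrium. The degeneracy therefore ends exactly at $T=6-3/k$.

Equation (1) is the temptation at which sA begins to profit from one gC neighbor. For all $k\ge5$, sC profits earlier, so Eq. (1) overestimates the threshold. In particular, Eq. (1) gives no threshold below $T=6$ for $k\ge7$, whereas the degeneracy is lost at every degree.

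### C. Confined avalanches

The condition $T\notin I$ reads

$$
k\varepsilon\ge3\quad\text{and}\quad\big(n\varepsilon\le6\ \text{ or }\ \varepsilon\ge\varepsilon_*\big).\tag{6}
$$

Under this condition, Rules 1–3 have two consequences.

(C1) A boundary player starting from gT stays in $\mathcal C$, whatever its parent does.

(C2) A boundary player using gT does not move while its parent is in $\mathcal C$.

*Proof of Theorem 1(a).* We claim that the neighbors of $o$ stay in $\mathcal C$ and that all more distant players keep gT. Suppose this holds up to some mutation. There are no cycles of length three or four, so each neighbor of $o$ is a boundary player with parent $o$. Each player at distance two is a boundary player with a parent in $\mathcal C$. All more distant players have only gT neighbors. By (C1) and (C2), the next mutation preserves the claim. Thus $R\le1$.

If $n\varepsilon\le6$, Rule 2 shows that only $o$ moves, so $M\le7$. Otherwise $\varepsilon\ge\varepsilon_*$, and Eq. (5) gives $k\varepsilon>3$. We exhibit a sequence of profitable mutations leading to an equilibrium from any state.

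1. Suppose $o$ plays gT or gC. Let its sC neighbors change to gT, which is profitable because $k\varepsilon>3$. All players other than $o$ now use best replies. Either the state is an equilibrium, or $o$ can improve. Since gT and gC tie against its neighbors, an improvement takes $o$ to case 2 or 3.
2. Suppose $o$ plays sT. Let all its neighbors change to gC, which is profitable because $n\varepsilon>6$. Then let $o$ change to sD, which leads to case 3.
3. Suppose $o$ plays any of the other five strategies. Its gC and sC neighbors profit from changing to gT. After they do, $o$ profits from changing to gT, which restores $s_{\rm TFT}$.

This takes at most $\ell=3k+3$ steps, and at most $7k+7$ mutations are available at each step. Hence, for every integer $j\ge0$,

$$
P(M>j\ell)\le\big[1-(7k+7)^{-\ell}\big]^j.\qquad\blacksquare
$$

*Proof of Theorem 2(a).* Put $k_1=\max\{13,n,3/\varepsilon\}$. Every degree $k\ge k_1$ satisfies Eq. (6), because $n\varepsilon>6$ implies $\varepsilon>6/k>\varepsilon_*$.

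On the Poisson tree rooted at $o$, call a player $y\ne o$ a *shield* if $y$ and all its children have degree at least $k_1$. By (C1), (C2), and the same induction as above, no descendant of a shield ever mutates. Thus $R>r$ requires a path $o,v_1,\dots,v_{r+1}$ on which none of $v_1,\dots,v_r$ is a shield.

Call $v_i$ *weak* if it, or one of its children off the path, has degree less than $k_1$. If $v_i$ is not a shield, then $v_i$ or $v_{i+1}$ is weak. So the path contains at least $r/2$ weak players.

The mean number of paths of length $r+1$ is $c^{r+1}$. Along such a path, the side branches at different nodes are independent Poisson trees. The players are therefore weak independently, each with probability at most

$$
w=(1+c)\,P\big(\mathrm{Poisson}(c)<k_1\big).
$$

It follows that $p_{r+1}\le(2c)^{r+1}w^{r/2}$.

For large $c$ we have $k_1\le3c/(3+\eta)$, so $w$ is exponentially small in $c$, uniformly in $T$. In particular $2c\sqrt w\le1/2$, which gives the bound. ∎

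### D. A domain wall that never relaxes

*Proof of Theorem 3.* Choose an integer $b\ge6n/\min\{1,\varepsilon\}$. Construct a tree from two adjacent centers $u$ and $v$. Give each center $b$ children, and attach $b$ leaves to each child.

Consider the four profiles with the following properties:

* all children and leaves on the side of $u$ play sD;
* all children and leaves on the side of $v$ play gT;
* $u$ plays sD or sT, and $v$ plays gT or gC.

We show that the dynamics cannot leave this set.

Against sD, the best replies are sD and sT, and any other strategy loses at least $1$. Against gT, the best replies are gT and gC, and any other strategy loses at least $\varepsilon$. No change of strategy gains as much as $6n$ against a single neighbor. By the choice of $b$, the player $u$ and its children are thus restricted to $\{\mathrm{sD},\mathrm{sT}\}$. Likewise, $v$ and its children are restricted to $\{\mathrm{gT},\mathrm{gC}\}$.

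The children of $u$ never move, because sD and sT tie against both sD and sT. The children of $v$ never move, because gT and gC tie against both gT and gC. All leaves use best replies.

Only $u$ and $v$ can move, and each is guided solely by its payoff against the other. Their strategies follow the cycle

$$
(\mathrm{sD},\mathrm{gT})\to(\mathrm{sT},\mathrm{gT})\to(\mathrm{sT},\mathrm{gC})\to(\mathrm{sD},\mathrm{gC})\to(\mathrm{sD},\mathrm{gT}).\tag{7}
$$

The four steps are profitable because, respectively,

$$
\tfrac{nT}{2}>n+T-1,\qquad 3n-3>\tfrac{nT}{2},\qquad nT>3n+3-\varepsilon,\qquad n-1>0 .
$$

The second inequality is the hypothesis $T<6-6/n$. None of the four profiles is an equilibrium, so the cycle continues forever.

The cycle can be reached from $s_{\rm TFT}$. Perturb $u$ to sT and let the following mutations occur in order.

1. The children of $u$ adopt gC. This costs nothing against their leaves and gains against $u$.
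2. Their leaves adopt sD, earning $nT$ instead of $3n$.
3. The children of $u$ adopt sD. Each gains $bn$ against its leaves and loses $2n-3$ against $u$.

The state is now the second profile of Eq. (7). This finite sequence has positive probability.

By the second fact in Sec. II B, $o$ is the node $u$ of a component isomorphic to this tree with probability bounded away from zero. This proves the first claim.

With random initial strategies, each such component starts on the cycle independently with a fixed positive probability. The number of these components grows linearly in $N$. Thus, with probability tending to one, at least one of them starts on the cycle. ∎

## V. Branching processes embedded in the avalanche

Mutations at different players are dependent, so the avalanche itself is not a Galton-Watson process. We shall select a part of it that is one.

Root the tree at $o$. Call a player $y$ *active* at time $t_y$ if it adopts a certain trigger strategy at that time while all its descendants still play gT. The root is active at time zero with probability $1/7$.

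For each child $z$ of $y$ we define an event, called *success*, in terms of the clocks alone. We then show that a successful child becomes active at a time $t_z$ specified by this event.

The successes among the children of $y$ will depend only on the clocks of $y$ after $t_y$ and on the clocks of its children. The clocks of a successful child $z$ are inspected only up to $t_z$, and those of its descendants are not inspected at all. By the strong Markov property of the clocks, successive generations of successful players form a Galton-Watson process. At the root we count only $k-1$ of the children.

If the mean offspring is positive, every generation is reached with positive probability. If it exceeds one, the process survives forever with positive probability [19]. Theorem 1(b) and (c) therefore follow from lower bounds on this mean. The set $I$ splits into two cases.

### A. Spreading by exploitation of cooperators

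Suppose $k\varepsilon<3$. The trigger is gC. Define the exploiting strategy $e$ to be sC if $n\Delta\ge2$, and sT otherwise. The following four statements hold.

(E1) A boundary player using gT accepts $e$ if its parent plays gC.

(E2) A boundary player using gT does not move if its parent plays $e$.

(E3) A player using $e$ accepts gC if all its neighbors play gT.

(E4) A player using gC accepts gT if some neighbor plays $e$, provided that either $n\varepsilon\le6$ or no neighbor plays sT.

Statements (E1) and (E2) follow from Rule 2. For $e=\mathrm{sT}$, they use $n\Delta<2<2(3-\varepsilon)$ and $n\varepsilon<2$. Statement (E3) holds because $L(e)>0$. For (E4), the difference $U(\mathrm{gT},x)-U(\mathrm{gC},x)$ is nonnegative for $x\ne\mathrm{sT}$ and equals $3-n\varepsilon/2$ for $x=\mathrm{sT}$. It is strictly positive for $x=e$.

Declare a child $z$ of $y$ successful if two conditions hold.

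1. Among the sixteen clocks of $y$ and $z$, the first three rings after $t_y$ are $(z,e)$, $(y,\mathrm{gT})$, $(z,\mathrm{gC})$, in this order. The last of these occurs at a time $t_z\le t_y+1/4$.
2. The clock $(y,\mathrm{sT})$ is silent during $(t_y,t_y+1/2]$.

We check by induction over the generations that all three mutations are accepted. The first is accepted by (E1). The descendants of $z$ keep gT until $t_z$, by Rule 2 and (E2).

The second mutation is accepted by (E4) if $n\varepsilon\le6$. If $n\varepsilon>6$, we must check that no neighbor of $y$ plays sT.

* The parent of $y$, if there is one, played gT at time $t_y$. By condition 2 in the preceding generation, its sT clock is silent at least until $t_y+1/4$.
* In this case $n\Delta>6$. While $y$ plays gC, its children can therefore move from gT only to sC, by Rule 2. That strategy is their best reply, and by (E2) it leaves their own children at rest.

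So (E4) applies in this case too. The third mutation is accepted by (E3), and $z$ is active at time $t_z$.

The labels of the rings are uniform and independent of their times. The probability of success is therefore at least

$$
q=16^{-3}\,\big(1-13e^{-4}\big)\,e^{-1/2}>1.1\times10^{-4},\tag{8}
$$

where $e$ in Eq. (8) is Euler's number. The middle factor is the probability that at least three rings occur in a time $1/4$ at total rate $16$.

The mean offspring is at least $(k-1)q$, which exceeds one for $k\ge10^4$. This proves Theorem 1(b) and (c) for $T>6-3/k$.

### B. Spreading through suspicious Tit-For-Tat

The rest of $I$ is described by $k\varepsilon\ge3$ and $6/n<\varepsilon<\varepsilon_*$. The trigger is now sT. By Eq. (5), $\varepsilon<6/k<1/2$, and hence $n\ge16$. By Rule 2, the descendants of a player do not move as long as that player stays in $\mathcal C$.

Let $y$ be active. Until a clock of $y$ rings, $y$ plays sT and its children remain in $\mathcal C$. Their unique best reply is gC. Every child whose gC clock rings in this period therefore adopts gC and keeps it.

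Consider a change of $y$ from sT to gA. By Table I, its gain against one neighbor is as follows.

* Against gC, the gain is $(n-2)(T-3)>2n$.
* Against sC, it is $(n-3)(T-3)-1>0$.
* Against gT, it is $n(4-T)/4>-n/2$.
* Against the parent, whatever it plays, the gain is at least $-Q>-5n/2$. At the root, the uncounted child takes the place of the parent.

If $j$ children play gC, the total gain exceeds

$$
2nj-\frac n2(k-1-j)-\frac{5n}{2}=\frac n2\,(5j-k-4).
$$

Thus gA is accepted once $j\ge h$, where $h=\lceil(k+4)/5\rceil\le k-1$.

Declare a child $z$ successful if three conditions hold.

1. The gC clocks of at least $h$ children ring before any clock of $y$ does, and $z$ is among the first $h$ of these children.
2. The first clock of $y$ to ring is $(y,\mathrm{gA})$.
3. After that ring, the next three rings among the sixteen clocks of $y$ and $z$ are $(z,\mathrm{sC})$, $(y,\mathrm{sA})$, $(z,\mathrm{sT})$, in this order. The last one defines $t_z$.

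We have shown that $y$ accepts gA. The remaining three mutations are accepted as well.

* The move of $z$ from gC to sC gains $T-\Delta=6-k\varepsilon>0$.
* The row sA of Table I is at least as large as the row gA in every column, and strictly larger in the column sC. Hence $y$ accepts sA, whatever its other neighbors do.
* Player $z$ then accepts sT, by Rule 3.

Before $t_z$, the player $z$ has stayed in $\mathcal C$. It is therefore active at time $t_z$.

The probability that $h$ children ring before $y$ does is

$$
\prod_{i=0}^{h-1}\frac{k-1-i}{k+7-i}=\prod_{l=0}^{7}\frac{k-h+l}{k+l}\ge\Big(1-\frac hk\Big)^8 .
$$

This is positive for all $k\ge13$ and exceeds $1/7$ for $k\ge10^3$. In the latter case, the mean offspring is at least

$$
\frac k5\cdot\frac17\cdot\frac18\cdot16^{-3}=\frac{k}{1\,146\,880}.\tag{9}
$$

This exceeds one for $k\ge2\times10^6$, which completes the proof of Theorem 1. ∎

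### C. Random networks

*Proof of Theorem 2(b).* Let $\varepsilon\le(3-\eta)/c$, and let $B$ be the set of degrees between $(1-\eta/10)c$ and $(1+\eta/10)c$. For large $c$, we have $n\varepsilon<6$, and every $k\in B$ satisfies $k\ge13$ and $k\varepsilon<3$.

We use the construction of Sec. V A with one exploiting strategy for all players.

* If $nc\varepsilon\ge4$, take $e=\mathrm{sC}$. Then $n\Delta\ge2$ for all degrees in $B$.
* Otherwise, take $e=\mathrm{sT}$. Then $n\Delta<4.4<2(3-\varepsilon)$ for all degrees in $B$.

In both cases, Rule 2 gives (E1) and (E2) for players with degree in $B$. Statements (E3) and (E4) hold for all degrees. Since $n\varepsilon<6$, (E4) places no restriction on the other neighbors.

Call a player *typical* if it and all its children have degrees in $B$. A successful typical child of an active player becomes active, by the argument of Sec. V A.

Given that $y$ is typical, the subtrees of its children are independent and identically distributed, each conditioned only on the child's degree lying in $B$. For large $c$, each child is then typical with probability at least

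$$
1-2c\,P\big(1+\mathrm{Poisson}(c)\notin B\big)\ge\tfrac12 .
$$

The clocks are independent of the tree. After the first generation, the successful typical players thus form a Galton-Watson process with mean offspring at least $(0.9c-1)q/2$, where $q$ is given by Eq. (8). This exceeds one for large $c$.

With positive probability, the root is typical, is perturbed to gC, and has a successful typical child. Hence $\inf_r p_r>0$. ∎

## VI. Conclusions

We have located the avalanche transition of the Tit-For-Tat equilibrium exactly on treelike regular networks of large degree, and asymptotically on random networks of large mean degree. Two mechanisms drive it. The exploitation of unconditional cooperators sets in when the cooperative macrostate loses its degeneracy, at $T=6-3/k$. In long encounters, suspicious Tit-For-Tat spreads already at the lower temptation $T_*$. The length of an encounter thus decides whether degeneracy governs the transition.

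Relaxation itself cannot be taken for granted. For $T<6-6/n$, a wall between defectors and Tit-For-Tat players can oscillate forever, and large random networks contain such walls.

Several questions remain open. Our degree bounds for infinite avalanches are very large and have not been optimized. For smaller $k\ge13$, we have proved only that Eq. (3) separates bounded from unbounded range. Theorems 1 and 2 concern perturbations of $s_{\rm TFT}$, and equilibria containing many unconditional cooperators may be less stable. Finally, we have not derived the exponents measured in Ref. [4] on rings, square lattices, and small sparse random networks.
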